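\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prf}{\textsc{Proof.} }
\newcommand{\bs}{~$\blacksquare$\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Blow up and its failure in Schwarzschild metric]{Blow up and its failure for the semilinear wave equation in Schwarzschild metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of F.~John, every non--trivial solution of $\square u=|u|^p$ in Minkowski space with compactly supported data blows up if $1<p<1+\sqrt2$. We show that this is false outside a Schwarzschild black hole. For every non--integer $p>1$ there are arbitrarily small data, supported in any prescribed annulus, whose solution is global and falls entirely into the black hole within an ingoing null shell. For $1<p\leq1+\sqrt2$ we prove that all global radial solutions are of this kind, and that there are none for $p=2$. Thus John's theorem holds in the radial class exactly when $p=2$.
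\end{abstract}

\maketitle

\section{Introduction}

Let $M>0$ and $\Omega=]2M,\infty[\times\mathbf S^2$. The exterior of the Schwarzschild black hole is the manifold $\R\times\Omega$ with the metric
$$
g=F\,dt^2-F^{-1}dr^2-r^2d\omega^2,\qquad F=1-\frac{2M}r,
$$
and its wave operator is
$$
\square_g=F^{-1}\partial_t^2-r^{-2}\partial_r\,r^2F\,\partial_r-r^{-2}\Delta_{\mathbf S^2}.
$$
We study the Cauchy problem
\begin{equation}\label{cp}
\square_gu=|u|^p,\qquad u(0)=u_0,\quad u_t(0)=u_1,
\end{equation}
with real data compactly supported in $\Omega$. A \emph{global solution} is a solution of class $C^2([0,\infty[\times\Omega)$. If there is none, we say that the solution blows up.

In Minkowski space $\R^{1+3}$, John \cite{J} proved that small solutions are global for $p>1+\sqrt2$. For $1<p<1+\sqrt2$ he proved that \emph{the only global solution with data in $C_0^3\times C_0^2$ is zero} (see also \cite[Theorem 1.1]{YZ}). This second statement, which we call John's theorem, assumes nothing about the sign or the size of the data. Blow up at the critical power is due to Schaeffer \cite{Sch}.

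The existence part carries over to the Schwarzschild metric. It was proved for $p>1+\sqrt2$ by Lindblad, Metcalfe, Sogge, Tohaneanu and Wang \cite{LMSTW}, after earlier work in \cite{DR} and \cite{BS}.

The study of blow up was started by Catania and Georgiev \cite{CG}. They pointed out that John's argument does not adapt, because the fundamental solution is no longer positive, and they treated non--negative radial data with suitably placed support. The restriction on the support was removed by Lin, Lai and Ming \cite{LLM} for $3/2\leq p\leq2$, and by Lai and Zhou \cite{LZ} for $2\leq p\leq1+\sqrt2$. Liu and Wang \cite{LW} constructed small data that blow up in the Kerr metric. These works identify the critical exponent, but they concern non--negative or specially constructed data. To our knowledge it has remained open whether John's theorem itself holds outside a black hole.

Our main result is that it does not. We write $s(r)=r+2M\log(r-2M)$ for the Regge--Wheeler coordinate.

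\begin{teo}\label{T1}
Suppose that $p>1$ is not an integer. Let $2M<r_1<r_2$ and $\varepsilon>0$. Then \eqref{cp} has a radial global solution of class $C^3$ whose data are supported in $r_1\leq r\leq r_2$ and satisfy
$$
0<\|u_0\|_{C^3}+\|u_1\|_{C^2}\leq\varepsilon .
$$
This solution vanishes outside the ingoing null shell
\begin{equation}\label{shell}
s(r_1)\leq t+s(r)\leq s(r_2).
\end{equation}
\end{teo}

The annulus may be as far from the black hole as we wish. The wave crosses the potential barrier without any reflection and leaves no tail.

Our second result shows that complete absorption is the only way in which a radial solution can avoid blow up, and that it cannot occur for the quadratic equation.

\begin{teo}\label{T2}
Let $1<p\leq1+\sqrt2$, and let $u\not\equiv0$ be a global solution of \eqref{cp} with data supported in $r_1\leq r\leq r_2$. Then:
\begin{itemize}
\item[(a)] $\int_\Omega u_1\,F^{-1}r^2\,dr\,d\omega<0$;
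\item[(b)] if $u$ is radial, it vanishes outside the shell \eqref{shell};
\item[(c)] if $u$ is radial, then $p\neq2$.
\end{itemize}
\end{teo}

Reversing time changes the sign of $u_1$, so the two theorems give the following.

\begin{coro}
Let $1<p\leq1+\sqrt2$. John's theorem holds for radial data in the Schwarzschild metric if and only if $p=2$. For every $p$ in this range, and without any symmetry, non--trivial compactly supported data blow up in at least one time direction.
\end{coro}

Two questions are not decided here. The data in Theorem \ref{T1} belong to John's class, but the construction does not make them $C^\infty$. Also, for non--radial data we prove only (a), so the non--radial case $p=2$ remains open.

The difficulty in Theorem \ref{T1} is that the reflected wave has to vanish along a whole interval of outgoing rays. For the linear equation this forces the solution to be zero. We start from a thin wave with many sign changes, whose linear reflection is extremely small. The smooth part of the wave emitted by $|u|^p$ is then cancelled, up to a small error, by the linear reflection of a polynomial correction. The error is removed by moving one nodal curve of $u$. Since $|u|^p$ is not smooth at $u=0$, this curve acts on the reflected wave through an elliptic operator with kernel $|x-y|^p$. For $p=2$ that operator degenerates. In this case analyticity lets us continue an absorbed wave back to past null infinity, where the sign of the nonlinearity shows that it is zero.

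Section \ref{S3} uses the test function method of \cite{MP}, with a critical test function of the type used in \cite{ZH,ISW,LZ}. The density argument in Lemma \ref{Linv} is similar to the one in \cite{DSV}. Analyticity of the nonlinearity is used for unique continuation, in a different way, in \cite{LL}. For equations with the null condition, solutions that are approximately confined to a null shell were constructed in \cite{HW}.

\section{Reformulation of the problem}\label{S2}

By rescaling $t$, $r$ and $u$ we may assume that $2M=1$. We put $s_i=s(r_i)$. A bar denotes the mean over $\mathbf S^2$, and we set
$$
\psi=r\bar u,\qquad f=r\,\overline{|u|^p}\geq r^{1-p}|\psi|^p,\qquad W=\frac F{r^3}.
$$
For radial $u$ the inequality is an equality. Equation \eqref{cp} gives
$$
\psi_{tt}-\psi_{ss}+W\psi=Ff .
$$
We need three forms of this equation. In the null coordinates $\tau=t-s$, $v=t+s$ it is
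\begin{equation}\label{null}
4\psi_{\tau v}=Ff-W\psi .
\end{equation}
In the coordinates $(\tau,r)$, for which $d\tau\,dr=F\,dt\,ds=\frac12F\,d\tau\,dv$, it is $\mathcal P\psi=f$, where $\mathcal P=2\partial_\tau\partial_r-\partial_rF\partial_r+r^{-3}$. We note that
\begin{equation}\label{Pform}
\mathcal P(r\theta)=(2\partial_\tau\partial_r-\partial_r^2)(r\theta)+\theta_{rr}+r^{-1}\theta_r .
\end{equation}

Finally, fix $s_0\in]s_1,s_2[$ and introduce the Kruskal coordinates
$$
X=e^{(s+s_0-t)/2},\qquad V=e^{(s-s_0+t)/2},\qquad XV=(r-1)e^r .
$$
The future horizon is $X=0$. For radial solutions the equation becomes
\begin{equation}\label{kr}
\psi_{XV}=a(XV)\psi-b(XV)|\psi|^p,\qquad a=e^{-r}r^{-4},\quad b=e^{-r}r^{-p}.
\end{equation}
The functions $a$ and $b$ are positive and real analytic on $]-1,\infty[$.

\begin{prop}\label{P}
Suppose that $p>1$ is not an integer, and let $X_1,\varepsilon>0$. Then there exist $\ell\in]0,\varepsilon[$ and a $C^3$ solution $\psi$ of \eqref{kr} on $[0,X_1]\times]0,\infty[$ such that $\|\psi\|_{C^3}\leq\varepsilon$, $\psi=0$ for $V\notin[1,1+\ell]$, and $\psi(X,1+\ell/2)\neq0$ for all $X$.
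\end{prop}

This implies Theorem \ref{T1}. Indeed, take $X_1=2e^{s_0}$ and $\varepsilon$ small. Since $X=e^{s_0-t}V$, at points with $t\geq0$ and $X\geq X_1$ we have $V\geq2$. Hence $\psi$ extends by zero to all of $\{t\geq0\}$. The function $u=\psi/r$ is then a global solution supported in $s_0\leq t+s\leq s_0+2\log(1+\ell)$, and its data are small and non--trivial.

\section{Blow up for $p\in]1,1+\sqrt2]$}\label{S3}

Let $u$ be as in Theorem \ref{T2}. By finite speed of propagation it is supported in
$$
\mathcal D=\{t\geq0,\ \tau\geq-s_2,\ v\geq s_1\}.
$$
Put $\tau_*=\tau+s_2+1\geq1$, $z=\tau_*+2r$ and $\mathcal D_T=\mathcal D\cap\{T\leq z\leq2T\}$. The sets $\mathcal D\cap\{z\leq T\}$ are compact in the open exterior. Therefore, if $\Theta\in C^2$ vanishes for large $z$,
\begin{equation}\label{weak}
\iint_{\mathcal D}f\Theta\,d\tau\,dr=\iint_{\mathcal D}\psi\,\mathcal P\Theta\,d\tau\,dr-\int_{s_1}^{s_2}(\psi_t\Theta-\psi\Theta_t)\big|_{t=0}\,ds .
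\end{equation}
Let $p'=p/(p-1)$ and
$$
\gamma=\frac{p-2}{p-1}\quad\text{if }p\leq2,\qquad\gamma=2\,\frac{p-2}{p-1}\quad\text{if }p\geq2 .
$$
Then $\gamma<1$ and $\gamma\leq3-p$. Equality holds only for $p=1+\sqrt2$, and in that case $\gamma=1/p'$. In this section the constants implicit in $\lesssim$ may depend on $u$.

\begin{lemma}\label{Lap}
For large $T$ we have $\iint_{\mathcal D_T}rf\,d\tau\,dr\lesssim T^\gamma$.
\end{lemma}

\prf Take $\Theta=r\eta(z/T)^{2p'}$, where $0\leq\eta\in C_0^\infty(]1/2,4[)$ and $\eta=1$ on $[1,2]$. For large $T$ the last term of \eqref{weak} is zero. By \eqref{Pform}, $|\mathcal P\Theta|\lesssim T^{-1}\eta^{2p'/p}$. Since $rf\geq r^{2-p}|\psi|^p$, H\"older's inequality gives
$$
\iint f\Theta\lesssim T^{-1}\Big(\iint f\Theta\Big)^{1/p}\Big(\iint_{\mathcal D\cap\{z\leq4T\}}r^{\frac{p-2}{p-1}}\Big)^{1/p'} .
$$
The claim follows from $1\leq r\leq2T$.\bs

The next lemma says that the spherical mean of a global solution sends no radiation to null infinity.

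\begin{lemma}\label{Lrad}
For $\tau\geq-s_2$ and $v\geq s_2$ we have
\begin{equation}\label{side}
-\psi(\tau,v)=\frac14\int_{-s_2}^\tau\int_v^\infty(Ff-W\psi)\,dv'\,d\tau' .
\end{equation}
In this region $\psi\leq0$ and $\psi_\tau\leq0$. Moreover, $|\psi|\lesssim v^{\gamma-1}$ as $v\to\infty$, locally uniformly in $\tau$.
\end{lemma}

\prf Let $\tau$ vary in a bounded interval. Then $r$, $z$ and $v$ are comparable for large $v$, and Lemma \ref{Lap} gives
\begin{equation}\label{tail}
\iint_{v'\geq v}Ff\,dv'\,d\tau'\lesssim v^{\gamma-1}.
\end{equation}
Since $\psi(-s_2,v)=0$, equation \eqref{null} gives
\begin{equation}\label{rect}
\psi(\tau,v_1)-\psi(\tau,v)=\frac14\int_{-s_2}^\tau\int_v^{v_1}(Ff-W\psi)\,dv'\,d\tau' .
\end{equation}
As $\int W\,dv$ is bounded, Gronwall's inequality in $\tau$ shows that $\psi$ is bounded. Hence $\psi^+(\tau)=\lim_{v\to\infty}\psi(\tau,v)$ exists, locally uniformly.

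Suppose that $\psi^+\not\equiv0$. Then $|\psi|\gtrsim1$ for $\tau$ in some interval and $v$ large, so
\begin{equation}\label{low}
\iint_{\mathcal D_T}rf\,d\tau\,dr\gtrsim T^{3-p}\qquad\text{for large }T.
\end{equation}
For $p<1+\sqrt2$ this contradicts Lemma \ref{Lap}.

Let $p=1+\sqrt2$, and put
$$
\theta=\frac{z^{1/p}-\tau_*^{1/p}}{2r}=\frac1p\int_0^1(\tau_*+2r\vartheta)^{-1/p'}d\vartheta .
$$
Then
$$
\theta\gtrsim z^{-1/p'},\qquad|\partial_r^k\theta|\lesssim z^{-k-1/p'},\qquad r|\theta_\tau|\lesssim\tau_*^{-1/p'} .
$$
The first term of \eqref{Pform} vanishes, so $|\mathcal P(r\theta)|\lesssim r^{-1}z^{-1-1/p'}$. Let $\Theta=r\theta\,\chi(z/T)$, where $\chi\geq0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty[$. We obtain
$$
|\mathcal P\Theta|\lesssim r^{-1}z^{-1-1/p'}+T^{-1}\tau_*^{-1/p'}\mathbf 1_{\mathcal D_T}.
$$
By H\"older's inequality and Lemma \ref{Lap},
$$
\iint_{\mathcal D_T}|\psi|\,\mathcal E\lesssim T^{\gamma/p}\Big(\iint_{\mathcal D_T}r^{\frac{p-2}{p-1}}\mathcal E^{p'}\Big)^{1/p'}\qquad\text{for any }\mathcal E\geq0.
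$$
For $\mathcal E=r^{-1}z^{-1-1/p'}$ the right side is $O(T^{\gamma/p-1})$, because $r^{-2/(p-1)}$ is integrable. This is summable over dyadic $T$. For $\mathcal E=T^{-1}\tau_*^{-1/p'}$ the right side is bounded by a multiple of
$$
T^{\gamma/p}\,(T^{\gamma-1}\log T)^{1/p'}=(\log T)^{1/p'} .
$$
So \eqref{weak} gives $\iint f\Theta\lesssim(\log T)^{1/p'}$. On the other hand, by \eqref{low} every large dyadic piece contributes at least a fixed positive amount to $\iint f\Theta$. Thus $\iint f\Theta\gtrsim\log T$, a contradiction.

Therefore $\psi^+=0$, and \eqref{side} follows from \eqref{rect}. This is a Volterra equation for the bounded function $-\psi$, with non--negative kernel and source. Solving it by iteration and using \eqref{tail}, we get $0\leq-\psi\lesssim v^{\gamma-1}$. Then \eqref{side} shows that $\psi$ is non--increasing in $\tau$.\bs

\textsc{Proof of Theorem \ref{T2} (a).} Since $\partial_s^2r=Wr$ and $r_v=-r_\tau=F/2$, we have
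$$
rFf=2\partial_\tau\big(r\psi_v-\tfrac12F\psi\big)+2\partial_v\big(r\psi_\tau+\tfrac12F\psi\big).
$$
We integrate over $\mathcal D'=\mathcal D\cap\{v\leq s_2,\ \tau\leq\tau_1\}$, where $\tau_1\geq-s_1$, and find
\begin{align*}
\int r\psi_t(0,s)\,ds+\iint_{\mathcal D'}rFf\,dt\,ds
&=(r\psi)(\tau_1,s_2)+\int_{-s_2}^{\tau_1}\big(r\psi_\tau+\tfrac12F\psi\big)(\tau,s_2)\,d\tau\\
&\qquad-\int_{s_1}^{s_2}(F\psi)(\tau_1,v)\,dv .
\end{align*}
The first two terms on the right are non--positive by Lemma \ref{Lrad}. The set $\mathcal D_T\cap\{v\leq s_2\}$ has measure $O(e^{-T/2})$ with respect to $d\tau\,dr$. By Lemma \ref{Lap} and H\"older's inequality, $\psi$ is therefore integrable on $\mathcal D\cap\{v\leq s_2\}$ with respect to $F\,d\tau\,dv$. So the third term tends to zero along some sequence $\tau_1\to\infty$. Since the data are non--trivial, $f\not\equiv0$ in $\mathcal D'$. Hence $\int r\psi_t(0,s)\,ds<0$, which is (a).\bs

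\textsc{Proof of Theorem \ref{T2} (b).} For radial $u$ and bounded $\tau$, Lemma \ref{Lrad} gives, for large $v$,
$$
f=r^{1-p}|\psi|^p\lesssim v^{-(p-1)(2-\gamma)}|\psi|=v^{-\min(p,2)}|\psi| .
$$
The coefficient is integrable in $v$. Applying Gronwall's inequality in \eqref{side} to $\sup_{v\geq s_2}|\psi(\tau,v)|$, we find $\psi=0$ for $v\geq s_2$.\bs

\section{Blow up of radial solutions for $p=2$}\label{S4}

We prove Theorem \ref{T2} (c). Let $p=2$ and let $u$ be a radial global solution. By (b) and \eqref{null}, for $\tau\geq-s_1$ and $s_1\leq v\leq s_2$ we have $\psi(\tau,s_1)=0$ and
\begin{equation}\label{ode}
\psi_\tau(\tau,v)=-\frac14\int_v^{s_2}\Big(\frac Fr\psi^2-W\psi\Big)(\tau,v')\,dv' .
\end{equation}
We regard \eqref{ode} as an ordinary differential equation in the Banach space $C([s_1,s_2])$. Its right side is real analytic in $(\tau,\psi)$ for all $\tau\in\R$. Hence the solution extends analytically to a maximal interval $]\tau_-,\infty[$.

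By analyticity, the identity $\psi(\tau,s_1)=0$ persists on this interval. Thus
$$
\int_{s_1}^{s_2}\frac Fr\psi^2\,dv=\int_{s_1}^{s_2}W\psi\,dv\qquad\text{for }\tau>\tau_- .
$$
This has two consequences:
\begin{equation}\label{two}
\|\psi_\tau\|_{L^\infty}\leq\frac12\int_{s_1}^{s_2}W|\psi|\,dv,\qquad
\int_{s_1}^{s_2}\frac Fr\psi^2\,dv\leq\int_{s_1}^{s_2}\frac F{r^5}\,dv .
\end{equation}
The first follows from \eqref{ode}, and the second from the Cauchy--Schwarz inequality.

The first bound is linear in $\psi$, so $\tau_-=-\infty$. As $\tau\to-\infty$, $r$ is comparable to $|\tau|$, and \eqref{two} gives
$$
\|\psi_\tau\|_{L^2}\lesssim|\tau|^{-3}\|\psi\|_{L^2},\qquad\|\psi\|_{L^2}\lesssim|\tau|^{-2}.
$$
Gronwall's inequality from $\tau=-\infty$ shows that the extension is identically zero.

The original solution therefore vanishes for $\tau\geq-s_1$ and for $v\geq s_2$. By uniqueness for the Goursat problem, it also vanishes in the remaining triangle $\{t\geq0,\ \tau\leq-s_1,\ v\leq s_2\}$. Hence $u\equiv0$.\bs

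\section{Global solutions with small initial data for non--integer $p$}\label{S5}

In this section we prove Proposition \ref{P}, using three linear lemmas from the Appendix.

Let $n=\lceil p\rceil$, $N=n+3$, and fix $\alpha\in]0,n-p[$. We replace $X$ by the variable
$$
x=\int_0^Xa(z)\,dz=\tfrac12(1-r^{-2}),\qquad\text{where }(r-1)e^r=X .
$$
Let $J_0$ be the image of $[0,X_1]$, and let $Z$ be the H\"older space $C^{p+3+\alpha}(J_0)$. Note that $C^N(J_0)\subset Z$. Choose compact intervals $J_0\subset J_1\subset J_2\subset J_3\subset]-\frac12,\frac12[$, each in the interior of the next. Choose also cut--off functions such that:
\begin{itemize}
\item $\chi_0\in C_0^\infty(J_1)$ equals $1$ near $J_0$;
\item $\chi_1\in C_0^\infty(J_2)$ equals $1$ near $J_1$;
\item $\chi_2\in C_0^\infty(J_2)$ equals $1$ near $\supp\chi_1$.
\end{itemize}

Let $K$ be a large even integer, and put
\begin{equation}\label{par}
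\ell=K^{-2p-8},\qquad\kappa=\ell^{K/2},\qquad V=1+\ell w,\qquad\psi=\kappa^{1/(p-1)}\phi .
\end{equation}
From now on, implicit constants are independent of $K$ and of the parameters $\nu,P$ introduced below. For $x\in J_0$, equation \eqref{kr} becomes
\begin{equation}\label{eq}
\phi_{xw}=\ell G,\qquad G=A\phi-\kappa B|\phi|^p,
\end{equation}
where $A=a(XV)/a(X)$ and $B=\chi_0(x)b(XV)/a(X)$. These coefficients are smooth on $J_3\times[0,1]$, and $A-1$ is $O(\ell)$ together with its derivatives.

\subsection*{The profile}
Let $w_j=\sin^2\frac{j\pi}{2(K+1)}$ for $0\leq j\leq K+1$, and let $\sigma=(-1)^j$ on $]w_j,w_{j+1}[$. The nodes $w_j$ are at distance $\gtrsim K^{-2}$ from each other and from $1/2$.

If $w=\sin^2(\vartheta/2)$, then $\sigma$ is the sign of $\sin(K+1)\vartheta$, whose sine series contains only multiples of $K+1$. This gives the classical relations of Korkin and Zolotarev,
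\begin{equation}\label{KZ}
\int_0^1\sigma(w)w^i\,dw=0\qquad\text{for }0\leq i<K .
\end{equation}
Summing the lengths of the intervals with alternating signs, we also find, for $1\leq j\leq K$,
$$
c_j:=\int_0^{w_j}\sigma\,dw=\frac{(-1)^{j-1}}2\tan\frac\pi{2(K+1)}\,\sin\frac{j\pi}{K+1}.
$$
Thus $K^{-2}\lesssim|c_j|\leq1$, and $c_j$ has the sign that $\sigma$ has just to the left of $w_j$.

Our unknowns are a function $\nu$ and a polynomial $P(w)$ in the set
$$
\mathcal B=\big\{(\nu,P):\ \supp\nu\subset J_1,\ \|\nu\|_{C^{2,\alpha}}\leq\tfrac12,\ \deg P<K,\ \|P\|_{L^\infty(0,1)}\leq K^4\ell\big\}.
$$
This set is convex, and it is compact in the uniform norm. Put $\mu_1=1+\nu$ and $\mu_j=1$ for $2\leq j\leq K$. Near $w_j$ we use the coordinate $y$ defined by
$$
w=w_j+\ell\int_0^y\mu_j(y')\,dy',\qquad|y|\leq3 .
$$
We call this range of $w$ the $j$--th \emph{window}, and its part $y\in J_2$ the \emph{core}. The windows are disjoint, and they do not meet $1/2$ or the layers $[0,\ell]$ and $[1-\ell,1]$. We call $w$ \emph{regular} unless it lies in a window with $y\in\supp\chi_1$.

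Fix three smooth functions:
\begin{itemize}
\item $\zeta$ has values in $[0,1]$, vanishes for $|y|\leq1$, and equals $1$ for $|y|\geq2$.
\item $\Xi\in C_0^\infty(]-3,3[)$ has values in $J_3$, is non--decreasing on $[-2,2]$, and satisfies $\Xi(y)=y$ on $J_2$.
\item $\varrho_0$ is non--decreasing on $[0,\infty[$, equals $y^4$ near $0$, and equals $1$ for $y\geq1$.
\end{itemize}
With $\varrho(w)=\varrho_0(w/\ell)\varrho_0((1-w)/\ell)$, we define
$$
(H,\xi)=
\begin{cases}
\big(\zeta(y)(\sigma+P),\ \Xi(y)\big)&\text{in the windows},\\
\big(\varrho\,(\sigma+P),\ 0\big)&\text{elsewhere}.
\end{cases}
$$
Both are $C^3$ functions of $w$.

\subsection*{Solving from the two edges of the shell}
On the rectangles $J_3\times[0,\frac12]$ and $J_3\times[\frac12,1]$ respectively, put
$$
IG=\int_0^wG\,dw',\qquad IG=-\int_w^1G\,dw' .
$$
We consider the system
\begin{equation}\label{sys}
\phi=H(w)+\ell\int_{\xi(w)}^xQ(x',w)\,dx',\qquad Q=IG .
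\end{equation}
Its solution satisfies \eqref{eq} for $w\neq1/2$ and vanishes at $w=0,1$. In each core it vanishes on the diagonal $x=y$, so $\nu$ determines the shape of the first nodal curve.

Let $c=IH$. Then $|c|\lesssim\varrho$, $c$ is constant in each core, and $|c-c_j|\lesssim K^4\ell$ in the $j$--th window. We use the vector field
$$
D=\chi_1(x)\partial_x+\chi_1(y)\partial_y,
$$
whose second term is present only in the cores. We work in the Banach space of functions for which the following derivatives are continuous on each rectangle, with the norm
$$
\|Q\|=\max_{i\leq2,\ k\leq n}\ \sup\varrho^{-1}|D^i\partial_x^kQ| .
$$

\begin{lemma}\label{Lsol}
For large $K$ and $(\nu,P)\in\mathcal B$, system \eqref{sys} has a solution with $\|Q-c\|\lesssim\ell$, which depends continuously on $(\nu,P)$ in the uniform norms. Let $\phi^0$ be the solution with $\kappa$ replaced by $0$. For $x\in J_1$ the following statements hold.

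If $w$ is regular, then
\begin{equation}\label{reg}
|\partial_x^k\phi^0|\leq C_k|\phi^0|\quad(k\geq0),\qquad|\partial_x^k(\phi-\phi^0)|\lesssim\kappa K^2|\phi^0|\quad(k\leq N).
\end{equation}

In the $j$--th core, $\phi=\ell c_j(x-y)(1+h)$, where for $i\leq2$ and $k\leq n$
\begin{equation}\label{core}
|D^i\partial_x^kh|+|x-y|\,|D^i\partial_x^{n+1}h|\lesssim K^6\ell .
\end{equation}
\end{lemma}

\prf Direct differentiation gives
$$
D(IG)=I\Big(DG+\frac{(\chi_1\mu_j)'}{\mu_j}G\Big),
$$
where the last term is present only in the cores. It also gives
$$
D\int_\xi^xQ\,dx'=
\begin{cases}
\int_y^x\big(DQ+\chi_1'(x')Q\big)\,dx'&\text{in the cores},\\
\chi_1(x)Q&\text{elsewhere}.
\end{cases}
$$
Since $\partial_x$ commutes with $I$, and $\varrho$ is monotone on each half of $[0,1]$, we obtain
\begin{equation}\label{lin}
\|IG\|\lesssim\max_{i\leq2,\ k\leq n}\sup_x\int_0^1\varrho^{-1}|D^i\partial_x^kG|\,dw,\qquad\Big\|\int_\xi^xQ\,dx'\Big\|\lesssim\|Q\| .
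\end{equation}

Let $\|Q-c\|\leq K^{-3}$, and define $\phi$ by the first equation of \eqref{sys}. We estimate $B|\phi|^p$. Because of the factor $\chi_0$, only $x\in J_1$ matters.

In the $j$--th core we have $H=0$, $\xi=y$, and
$$
c_j(x-y)h=\int_y^x(Q-c_j)\,dx',\qquad h=\frac1{c_j}\int_0^1(Q-c_j)\big(y+\vartheta(x-y),y\big)\,d\vartheta .
$$
If $|x-y|$ is small, then $D=\partial_x+\partial_y$, and we differentiate the second formula. Otherwise we use the first one. For the derivative of order $n+1$ we use the identity
$$
(x-y)\partial_x^{n+1}h=c_j^{-1}\partial_x^nQ-(n+1)\partial_x^nh .
$$
It follows that the left side of \eqref{core} is
\begin{equation}\label{hb}
\lesssim K^2\big(\|Q-c\|+K^4\ell\big)\lesssim K^{-1}.
\end{equation}
Near the diagonal $D$ annihilates $x-y$. Therefore
\begin{equation}\label{sing}
|D^i\partial_x^k(B|\phi|^p)|\lesssim\ell^p|x-y|^{p-n}\qquad(i\leq2,\ k\leq n).
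\end{equation}
This singularity is integrable, because $n-p<1$. Differentiation under the integral sign is justified by taking $x-y$ as the variable of integration, and the resulting integrals are continuous.

Now let $w$ be regular, so that $D=\partial_x$. If $w$ is in the $j$--th window and $|y|\leq2$, then $|x-\xi|\gtrsim1$, and $Q=c_j(1+O(K^{-1}))$. Here $x-\xi$ is positive for $y<0$ and negative for $y>0$. In both cases the two terms of $\phi$ in \eqref{sys} have the same sign, or the first is zero. Hence $|\phi|\gtrsim\ell|c_j|$. For all other regular $w$ we have $|H|\geq\varrho/2$, so $|\phi|\gtrsim\varrho$. In either case
\begin{equation}\label{ratio}
\varrho\,\ell K^{-2}\lesssim|\phi|\lesssim\varrho,\qquad|\partial_x^k\phi|=\ell|\partial_x^{k-1}Q|\lesssim|\phi|\quad(1\leq k\leq N).
\end{equation}
Thus $|D^i\partial_x^k(B|\phi|^p)|\lesssim\varrho$ at regular points.

Together with \eqref{lin} and \eqref{sing}, this gives $\|I(B|\phi|^p)\|\lesssim1$. A variation $\delta Q$ changes $h$ in the cores, and $\log|\phi|$ at regular points, by $O(K^2\|\delta Q\|)$, together with the derivatives used above. So the map $Q\mapsto I(B|\phi|^p)$ has Lipschitz constant $O(K^2)$. By \eqref{lin}, the map $Q\mapsto I(A\phi)$ has Lipschitz constant $O(\ell)$, and $\|I(A\phi)-c\|\lesssim\ell$.

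Consequently $Q\mapsto IG$ is a contraction of the ball $\|Q-c\|\leq K^{-3}$, and its fixed point satisfies $\|Q-c\|\lesssim\ell$. Now \eqref{hb} gives \eqref{core}. The same map is a contraction in the uniform norm, and $H$ and $\xi$ depend continuously on $(\nu,P)$. This gives the continuous dependence.

Finally, let $Q^0$ correspond to $\kappa=0$. Then $\|Q-Q^0\|\lesssim\kappa$. Induction on $k$ in the identity $Q^0-c=I(A\phi^0-H)$ gives $|\partial_x^k(Q^0-c)|\leq C_k\ell\varrho$ for every $k$. These bounds and the lower bounds for $|\phi^0|$ obtained above imply \eqref{reg}.\bs

\subsection*{The matching condition}
From now on $x\in J_0$. Across $w=1/2$ the function $Q$ jumps by $-\Phi(x)$, where $\Phi=\int_0^1G\,dw$. We have to make $\Phi$ vanish.

Let $\mathcal R(x;x',V)$ be the Riemann function defined by
\begin{equation}\label{riem}
\partial_{x'}\partial_V\mathcal R=A(x',V)\mathcal R,\qquad\mathcal R=1\ \text{ for }x'=x\text{ and for }V=0 .
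\end{equation}
It is smooth and independent of $K$. Let $\beta(w)=\phi(0,w)$ be the trace of $\phi$ on the horizon. We multiply the identity $Q_w=G-\Phi\,\delta_{1/2}$ by $\mathcal R$ and integrate over $[0,x]\times[0,1]$. Integrating by parts twice and using $\phi_x=\ell Q$, we find
\begin{align*}
\int_0^x\mathcal R(x;x',1+\tfrac\ell2)\Phi(x')\,dx'&=-\int_0^1\mathcal R_V(x;0,V)\beta\,dw\\
&\qquad-\kappa\int_0^x\!\!\int_0^1\mathcal R\,B|\phi|^p\,dw\,dx' .
\end{align*}
The $x$--derivative of the right side is
\begin{equation}\label{E}
E=\mathcal L\beta-\kappa\,\mathcal N[B|\phi|^p],
\end{equation}
where
\begin{align*}
\mathcal L\beta&=-\int_0^1\mathcal R_{xV}(x;0,V)\beta(w)\,dw,\\
\mathcal N[f]&=\int_0^1f(x,w)\,dw+\int_0^x\!\!\int_0^1\mathcal R_x(x;x',V)f(x',w)\,dw\,dx' .
\end{align*}
If $E=0$ on $J_0$, then $\Phi$ solves a homogeneous Volterra equation of the second kind, so $\Phi=0$.

To describe the nonlinear term, put $B_0=b(X)/a(X)$ and
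\begin{align*}
\mathcal T\nu(x)&=\int|x-y|^p\nu(y)\,dy,\\
\mathcal M\varphi(x)&=B_0(x)\varphi(x)+\int_0^x\mathcal R_x(x;x',1)B_0(x')\varphi(x')\,dx' .
\end{align*}
The Volterra operator $\mathcal M$ is independent of $K$. It is an isomorphism of $Z$ and of $C^0(J_0)$.

\begin{lemma}\label{Ldec}
We have
$$
\mathcal N[B|\phi|^p]=e+\ell^{p+1}|c_1|^p\,\mathcal M(\mathcal T\nu+\eta),
$$
where $\|\eta\|_Z\lesssim K^{-1}$ and $\|e\|_{C^m(J_0)}\leq C_m$ for every $m$. The function $e$ depends continuously on $(\nu,P)$ in the uniform norms.
\end{lemma}

\prf We split $B|\phi|^p$ by means of $\chi_2(y)$, which we extend by zero outside the cores. On the support of $1-\chi_2$ all points $w$ are regular. By \eqref{reg}, $\mathcal N[(1-\chi_2)B|\phi^0|^p]$ is bounded in every $C^m$. It differs from $\mathcal N[(1-\chi_2)B|\phi|^p]$ by $O(\kappa K^2)$ in $C^N$.

In the $j$--th core we write
$$
B|\phi|^p=\ell^p|c_j|^pB_0(x)|x-y|^p(1+q),\qquad1+q=\frac{b(XV)}{b(X)}(1+h)^p .
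$$
The function $q$ is defined for $x\in J_1$, and it also satisfies \eqref{core}. Let $q_0(y)=\chi_0(y)q(y,y)$. We claim that
\begin{equation}\label{q0}
\|q_0\|_{C^3}\lesssim K^6\ell .
\end{equation}
Indeed, $1+h(y,y)=Q(y,y)/c_j$. On $J_1$, the derivatives of $Q(y,y)$ of order $i\leq2$ are $(D^iQ)(y,y)$. Moreover, both $\partial_xD^2Q$ and $\partial_yD^2Q=D^2(\ell\mu_jG)$ are $O(\ell)$. This proves \eqref{q0}.

Next,
\begin{equation}\label{split}
\begin{split}
\int\chi_2\mu_j|x-y|^p(1+q)\,dy&=\mathcal T(\chi_2\mu_j)+\mathcal T(\mu_jq_0)\\
&\qquad+\int\mu_j|x-y|^p(\chi_2q-q_0)\,dy .
\end{split}
\end{equation}
The first term is the smooth function $\mathcal T\chi_2$, plus $\mathcal T\nu$ if $j=1$. The second term is $O(K^6\ell)$ in $Z$, by \eqref{q0} and Lemma \ref{Linv}. In the third term, the functions $D^i(\chi_2q-q_0)$ vanish on the diagonal near $J_0$. Hence \eqref{core} gives
$$
\big|D^i\partial_x^k\big[|x-y|^p(\chi_2q-q_0)\big]\big|\lesssim K^6\ell\,|x-y|^{p-n}\qquad(i\leq2,\ k\leq n+1).
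$$
The derivatives with $k\leq n$ are continuous across the diagonal. For functions $U$ compactly supported in $y$ we have
\begin{equation}\label{move}
\partial_x\int U\,dy=\int(DU+\chi_1'(y)U)\,dy .
\end{equation}
We take $n+1$ derivatives under the integral sign and two more by \eqref{move}. This shows that the third term of \eqref{split} is $O(K^6\ell)$ in $C^N$.

It remains to treat the double integral in $\mathcal N$. In the core contribution we replace $\mathcal R_x(x;x',V)$ by $\mathcal R_x(x;x',1)$. The difference of the two kernels is $O(\ell)$ together with its derivatives. The integration in $x'$ absorbs one derivative, and the other $n+2$ are controlled by \eqref{sing} and \eqref{move}. Since $dw=\ell\mu_j\,dy$, the error is $O(\ell^{p+2})$ in $C^N$.

Altogether, the $j$--th core contributes
$$
\ell^{p+1}|c_j|^p\mathcal M\mathcal T(\chi_2\mu_j)+O(K^6\ell^{p+2})\qquad\text{in }Z.
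$$
We put
$$
e=\mathcal N[(1-\chi_2)B|\phi^0|^p]+\ell^{p+1}\sum_{j=1}^K|c_j|^p\,\mathcal M\mathcal T\chi_2 .
$$
The total error is $O(K^7\ell^{p+2})$. Since $|c_1|\gtrsim K^{-2}$, we obtain $\|\eta\|_Z\lesssim K^{2p+7}\ell=K^{-1}$.\bs

\subsection*{The fixed point}
Let $\Pi$ be the orthogonal projection of $L^2(0,1)$ onto the polynomials of degree less than $K$. The Legendre expansion shows that $\|\Pi\|_{L^1\to L^\infty}\leq K^2$. The function $\beta$ is bounded, and it equals $\sigma+P$ outside a set of measure $O(K\ell)$. Since $\Pi\sigma=0$ by \eqref{KZ}, we get
\begin{equation}\label{proj}
\|\Pi\beta-P\|_{L^\infty}\lesssim K^3\ell .
\end{equation}

Let $P_e$ be the polynomial given by Lemma \ref{Lcon}, and let $\mathcal S$ be the right inverse of $\mathcal T$ given by Lemma \ref{Linv}. Put
$$
E_1=\mathcal L(\beta-\Pi\beta)+\kappa\mathcal LP_e-\kappa\,\mathcal N[B|\phi|^p] .
$$
We define a map $(\nu,P)\mapsto(\tilde\nu,\tilde P)$ by
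\begin{equation}\label{map}
\tilde P=P-\Pi\beta+\kappa P_e,\qquad\tilde\nu=\mathcal S\Big(\mathcal T\nu+\frac{\mathcal M^{-1}E_1}{\kappa\ell^{p+1}|c_1|^p}\Big).
\end{equation}
By \eqref{proj} and Lemma \ref{Lcon}, $\|\tilde P\|_{L^\infty}\lesssim K^3\ell+\ell^{K/6}$. By Lemma \ref{Ldec}, the argument of $\mathcal S$ equals
$$
-\eta+\frac{\mathcal M^{-1}\big(\kappa^{-1}\mathcal L(\beta-\Pi\beta)+\mathcal LP_e-e\big)}{\ell^{p+1}|c_1|^p}.
$$
By Lemma \ref{Lcon}, the numerator is $O(K^{-m})$ in $Z$ for every $m$. The denominator is bounded below by a fixed negative power of $K$. Hence $\|\tilde\nu\|_{C^{2,\alpha}}\lesssim K^{-1}$, and for large $K$ the map \eqref{map} sends $\mathcal B$ into itself.

This map is continuous in the uniform norm. For $\tilde P$ this is immediate. The argument of $\mathcal S$ is continuous with values in $C^0$ and bounded in $Z$. It is therefore continuous with values in $C^{p+3+\alpha/2}$, where $\mathcal S$ is also bounded.

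Schauder's theorem gives a fixed point. At this point $\Pi\beta=\kappa P_e$, so $E=E_1$. Applying $\mathcal T$ to the second equation of \eqref{map}, we get $E_1=0$. Hence $\Phi=0$ on $J_0$. Since $\xi=0$ near $w=1/2$, the function $\phi$ solves \eqref{eq} on all of $J_0\times[0,1]$. Near $w=1/2$ it equals $\pm1+O(K^4\ell)$, so there it is non--zero and smooth.

\subsection*{Regularity and size}
On each of the two rectangles, $Q_w=G$, and $Q_x$, $Q_{xx}$ are continuous. From \eqref{sys} we get successively $\phi\in C^1$, $G\in C^1$, $Q\in C^2$ and $\phi\in C^2$. Since $\phi_x=\ell Q\in C^2$, the only third derivative left to consider is
$$
\phi_{www}=H'''+\ell\int_\xi^xG_{ww}\,dx'+\dots
$$
The omitted terms come from differentiating $\xi\in C^3$. They contain only the traces of $Q$ and its derivatives of order at most two, so they are continuous.

The function $G_{ww}$ is continuous away from the nodal curves, and it is $O(1+|x-y|^{p-2})$ near them. So its integral is continuous. Near $w=0$, $|\phi|$ is comparable to $(w/\ell)^4$, and $\partial_w^2|\phi|^p=O(w^{4p-2})$ for fixed $K$. All derivatives of $\phi$ up to order three therefore vanish at $w=0$, and in the same way at $w=1$. Thus the extension of $\phi$ by zero is a $C^3$ solution.

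By \eqref{core}, \eqref{ratio} and Markov's inequality for $P$, all these derivatives are $O(\ell^{-C})$, with $C$ independent of $K$. In the variables $(X,V)$ we obtain
$$
\|\psi\|_{C^3}\lesssim\ell^{\frac K{2(p-1)}-C-3},
$$
which tends to zero as $K\to\infty$. This proves Proposition \ref{P} and Theorem \ref{T1}.\bs

\section{Appendix}

We keep the notation of Section \ref{S5}. The first lemma shows that every moment of the trace on the horizon affects the reflected wave. In particular, the linear equation has no non--trivial solution as in Proposition \ref{P}.

\begin{lemma}\label{Lker}
We have $-\mathcal R_{xV}(x;0,V)=\mathcal K(XV)/a(X)$, where $\mathcal K$ is real analytic on $[0,\infty[$. Its Taylor coefficients at $0$ satisfy
$$
|\mathcal K_m|\geq e^{-m-1}(m!)^{-2}\qquad(m\geq0).
$$
\end{lemma}

\prf In the variable $X$, problem \eqref{riem} reads
$$
\mathcal R(X;X',V)=1-\int_{X'}^X\int_0^Va(X''V')\mathcal R(X;X'',V')\,dV'\,dX'' .
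$$
Iteration gives $\mathcal R(X;0,V)=\Lambda(XV)$, with
$$
\Lambda(z)=\sum_{m\geq0}(-z)^m\int_{\substack{0<x_1<\dots<x_m<1\\1>v_1>\dots>v_m>0}}\ \prod_{i=1}^ma(zx_iv_i)\,dx\,dv .
$$
The domain of integration has volume $(m!)^{-2}$. So the series converges in a complex neighbourhood of any bounded part of $[0,\infty[$.

If $z=(r-1)e^r$ and $r=1-Y$, then $Ye^{-Y}=-z/e$. Hence
$$
Y=\sum_{m\geq1}\frac{m^{m-1}}{m!}\Big(-\frac ze\Big)^m,\qquad a=e^{-1}e^Y(1-Y)^{-4}.
$$
Thus $a(-z)$ has non--negative Taylor coefficients, and $a(0)=1/e$. It follows that the $m$--th coefficient of $\Lambda(-z)$ is at least $e^{-m}(m!)^{-2}$. Since $dx=a(X)\,dX$, the claim holds with $\mathcal K=-(z\Lambda')'$.\bs

\begin{lemma}\label{Lcon}
Let $K$ be large, and let $\ell$ be as in \eqref{par}.
\begin{itemize}
\item[(i)] If $\Pi\varphi=0$, then $\|\mathcal L\varphi\|_{C^N}\leq(C\ell)^K\|\varphi\|_{L^1}$.
\item[(ii)] There is a linear map $e\mapsto P_e$ from $C^0(J_0)$ to the polynomials of degree less than $K$ such that $\|P_e\|_{L^\infty}\leq\ell^{-K/3}\|e\|_{C^0}$. For every $m$ there are $m'$ and $C_m$, independent of $K$, such that
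$$
\|\mathcal LP_e-e\|_{C^N}\leq C_mK^{-m}\|e\|_{C^{m'}} .
$$
\end{itemize}
\end{lemma}

\prf Choose an open rectangle $U\subset\mathbf C$ that contains $[0,1]$ and is symmetric about the real axis. We take it so thin that the functions
\begin{equation}\label{fam}
V\mapsto\partial_X^k[\mathcal K(XV)],\qquad k\leq N,\quad0\leq X\leq X_1,
\end{equation}
are holomorphic and uniformly bounded in $U$. Let $h$ be holomorphic in $U$ with $|h|\leq1$, and let $t_i(h)$ be its Taylor coefficients at $V=1$. Then
\begin{equation}\label{tay}
h(1+\ell w)=\sum_{i<K}t_i(h)(\ell w)^i+O\big((C\ell)^K\big).
\end{equation}
Applying this to \eqref{fam} and using Lemma \ref{Lker}, we obtain (i).

For (ii), assume $\|e\|_{C^0}=1$. Let $d=\lfloor K^{1/4}\rfloor$, and let $\pi(X)=\sum_{i\leq d}\pi_iX^i$ be the partial sum of the Chebyshev series of $a(X)e$ on $[0,X_1]$. Then $|\pi_i|\leq C^d$. Moreover, $\|\pi-ae\|_{C^N}\leq C_mK^{-m}\|e\|_{C^{m'}}$ if $m'$ is large enough. The functional
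$$
\lambda(h)=\sum_{i\leq d}\frac{\pi_i}{\mathcal K_i}\,\frac{h^{(i)}(0)}{i!}
$$
sends $h(V)=\mathcal K(XV)$ to $\pi(X)$. Fix a closed disc $\Delta\subset U$ centred at $0$. By Lemma \ref{Lker} and Cauchy's estimates,
$$
|\lambda(h)|\leq\exp(C\sqrt K)\,\sup_\Delta|h| .
$$

We now move this functional from $V=0$ to $V=1$. Let $\Gamma$ be the conformal map of $U$ onto the unit disc with $\Gamma(1)=0$ and $\Gamma'(1)>0$. It is real on the real axis. We expand $h=\sum_kh_k\Gamma^k$, where $|h_k|\leq1$. Since $\sup_\Delta|\Gamma|<1$, truncation at $k<K/4$ changes $\lambda(h)$ by $O(\exp(-cK))$, with $c>0$. The function $V-1$ is bounded and holomorphic in $\Gamma$, and it vanishes at $\Gamma=0$. So each $h_k$ is a real linear combination of the $t_i(h)$ with $i\leq k$, with coefficients at most $C^i$. Therefore
$$
\lambda(h)=\sum_{i<K/4}\lambda_it_i(h)+O(\exp(-cK)),\qquad|\lambda_i|\leq C^K,
$$
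where the $\lambda_i$ are real and depend linearly on $e$.

Let $P_e$ be the polynomial of degree less than $K$ determined by
$$
\int_0^1P_e(w)(\ell w)^i\,dw=
\begin{cases}
\lambda_i&\text{for }i<K/4,\\
0&\text{for }K/4\leq i<K.
\end{cases}
$$
The absolute values of the coefficients of the $k$--th Legendre polynomial on $[0,1]$ have sum at most $6^k$. Hence $\|P_e\|_{L^\infty}\leq C^K\ell^{-K/4}\leq\ell^{-K/3}$. By \eqref{tay},
$$
\int_0^1P_e(w)h(1+\ell w)\,dw=\lambda(h)+O(\exp(-cK)).
$$
Applying this to \eqref{fam}, we get $\|a\mathcal LP_e-\pi\|_{C^N}\lesssim\exp(-cK)$, which proves (ii).\bs

\begin{lemma}\label{Linv}
Suppose that $p>1$ is not an integer. There is a linear operator $\mathcal S$ with $\mathcal T\mathcal Se=e$ on $J_0$ such that, for every $\alpha\in]0,n-p[$, the maps
$$
\mathcal T:C_0^{2,\alpha}(J_2)\to C^{p+3+\alpha}(J_0),\qquad\mathcal S:C^{p+3+\alpha}(J_0)\to C_0^{2,\alpha}(J_1)
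$$
are bounded.
\end{lemma}

\prf For $x,y\in J_2$ we may replace the kernel $|x-y|^p$ by its product with a smooth cut--off equal to $1$ for $|x-y|\leq1$. The Fourier transform of this product is
$$
-2\sin(\pi p/2)\,\Gamma(p+1)\,|\varsigma|^{-p-1}+O(|\varsigma|^{-\infty})\qquad\text{as }|\varsigma|\to\infty,
$$
where $\Gamma$ is now Euler's function. Thus $\mathcal T$ is an elliptic pseudodifferential operator of order $-p-1$. Let $\mathcal T'$ be a parametrix. A classical pseudodifferential operator of order $m$ maps $C^{k+m}$ boundedly to $C^k$ whenever $k$ and $k+m$ are positive non--integers \cite[Chapter 13, \S8]{T}. This gives the bound for $\mathcal T$.

Let $\mathcal E$ be an extension operator from $J_0$ that is bounded on $C^k$ for $0\leq k\leq N$, and whose values are supported in the interior of $\{\chi_0=1\}$. Then $\mathcal S_0=\chi_0\mathcal T'\mathcal E$ has the boundedness required of $\mathcal S$. We have $\mathcal T\mathcal S_0=1-R$ on $J_0$, where $R$ is bounded from $C^0(J_0)$ to every $C^k(J_0)$.

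We claim that $\mathcal T(C_0^\infty(J_1))$ is dense in $C^N(J_0)$. A functional that annihilates this space is a distribution $\lambda$ supported in $J_0$. It satisfies $\lambda_x(|x-y|^p)=0$ for $y$ in an interval to the right of $J_0$, and hence, by analyticity, for all large $y$. Expansion in powers of $1/y$ gives $\binom pk\lambda(x^k)=0$ for all $k$. Since $p$ is not an integer, $\lambda$ annihilates all polynomials, so $\lambda=0$.

By polynomial approximation, $R$ is a norm limit of finite rank operators from $C^0$ to $C^N$. By the claim, there is a finite rank operator $\mathcal S_1:C^0(J_0)\to C_0^\infty(J_1)$ such that $R_1=R-\mathcal T\mathcal S_1$ has norm less than $1/2$ from $C^0$ to $C^N$. Then $\mathcal T(\mathcal S_0+\mathcal S_1)=1-R_1$, and we take $\mathcal S=(\mathcal S_0+\mathcal S_1)(1-R_1)^{-1}$.\bs

\begin{thebibliography}{LMSTW}

\bibitem[BS]{BS} P.~Blue, J.~Sterbenz, \emph{Uniform decay of local energy and the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys. 268 (2006), 481--504.

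\bibitem[CG]{CG} D.~Catania, V.~Georgiev, \emph{Blow-up for the semilinear wave equation in the Schwarzschild metric}, Differential Integral Equations 19 (2006), 799--830; arXiv:math-ph/0407001.

\bibitem[DR]{DR} M.~Dafermos, I.~Rodnianski, \emph{Small-amplitude nonlinear waves on a black hole background}, J. Math. Pures Appl. 84 (2005), 1147--1172.

\bibitem[DSV]{DSV} S.~Dipierro, O.~Savin, E.~Valdinoci, \emph{All functions are locally $s$-harmonic up to a small error}, J. Eur. Math. Soc. 19 (2017), 957--966.

\bibitem[HW]{HW} S.~Huo, J.~Wang, \emph{A large data theory for nonlinear wave on the Schwarzschild background}, arXiv:1905.07974.

\bibitem[ISW]{ISW} M.~Ikeda, M.~Sobajima, K.~Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations 267 (2019), 5165--5201.

\bibitem[J]{J} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

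\bibitem[LZ]{LZ} N.-A.~Lai, Y.~Zhou, \emph{Blow-up and lifespan estimate to a nonlinear wave equation in Schwarzschild spacetime}, arXiv:2212.09046.

\bibitem[LL]{LL} C.~Laurent, C.~Loyola, \emph{Global propagation of analyticity and unique continuation for semilinear waves}, arXiv:2407.02866.

\bibitem[LLM]{LLM} Y.~Lin, N.-A.~Lai, S.~Ming, \emph{Lifespan estimate for semilinear wave equation in Schwarzschild spacetime}, Appl. Math. Lett. 99 (2020), 105997.

\bibitem[LMSTW]{LMSTW} H.~Lindblad, J.~Metcalfe, C.~D.~Sogge, M.~Tohaneanu, C.~Wang, \emph{The Strauss conjecture on Kerr black hole backgrounds}, Math. Ann. 359 (2014), 637--661.

\bibitem[LW]{LW} M.~Liu, C.~Wang, \emph{Blow-up for semilinear wave equations on Kerr black hole backgrounds}, arXiv:2212.14302.

\bibitem[MP]{MP} E.~Mitidieri, S.~I.~Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

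\bibitem[S]{Sch} J.~Schaeffer, \emph{The equation $u_{tt}-\Delta u=|u|^p$ for the critical value of $p$}, Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 31--44.

\bibitem[T]{T} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\bibitem[YZ]{YZ} X.~Yang, Z.~Zhou, \emph{Revisit to Fritz John's paper on the blow-up of nonlinear wave equations}, arXiv:1510.08422.

\bibitem[ZH]{ZH} Y.~Zhou, W.~Han, \emph{Life-span of solutions to critical semilinear wave equations}, arXiv:1103.3758.

\end{thebibliography}

\end{document}
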